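\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hh}{\hat{h}}

\title[Uniformly bounding perfect powers]{Determining and uniformly bounding perfect powers in elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
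\subjclass[2020]{11G05, 11D41, 11G30}
\keywords{Elliptic divisibility sequence, Diophantine equation, Superelliptic curve}

\begin{document}

\begin{abstract}
We study perfect powers in the elliptic divisibility sequences $(B_n)$ coming from the curves $y^2=x^3+Dx$ with $D$ fourth-power-free. For nine such sequences, Dahmen and van Langen excluded all but finitely many prime exponents. We exclude the rest, so these sequences contain no perfect powers at all. We also bound the prime exponent $l$ independently of $D$. If $B_1$ is even, then $l\le\max\{3,\ord_2B_1+1\}$, and every odd prime $l$ occurs with equality. In general $l$ is effectively bounded in terms of $B_1$ alone, unless $B_1$ is $1$ or a power of a prime $p\equiv3\pmod 4$. It follows, for instance, that as $D$ varies only finitely many of the sequences with $\ord_5B_1=1$ contain a perfect power.
\end{abstract}

\maketitle

\section{Introduction}

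Let $D$ be a nonzero fourth-power-free integer and let $P$ be a rational point of infinite order on
\[
E_D: y^2=x^3+Dx.
\]
For a non-torsion point $R\in E_D(\Q)$, the denominator of $x(R)$ is the square of a positive integer $B(R)$. The numbers $B_n=B(nP)$ form the elliptic divisibility sequence generated by $P$. For every prime $q$ they satisfy
\begin{equation}\label{eqn:val}
q\mid B_n\ \Rightarrow\ \ord_qB_{mn}=\ord_qB_n+\ord_qm;
\end{equation}
see e.g.~\cite[Section 2]{NS}.

Everest, Reynolds and Stevens~\cite{ERS} proved, for any elliptic curve over $\Q$, that only finitely many terms are $l$-th powers when $l\ge2$ is fixed. If $B_1>1$, the modular method can often bound the prime exponent $l$. Reynolds~\cite{Reynolds} did this for Mordell curves and for $B_1$ divisible by $2$ or $3$, and Alfaraj~\cite{Alfaraj} for $E_D$ with $D>0$. Nowroozi and Siksek~\cite{NS} did it for points on the real identity component of a curve of positive discriminant. These bounds depend on the sequence. The work closest to ours is that of Dahmen and van Langen~\cite{DvL}. Using Frey $\Q$-curves, they reduced the possible exponents to a short list for nine sequences on $E_{125}$, $E_{-17}$, $E_3$ and $E_{-2}$ (see Table~\ref{tab:nine}), and they suggested determining all perfect powers in these sequences.

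We improve on their results in two directions. The first concerns the range of exponents: Theorem~\ref{thm:nine} states that \emph{none of the nine sequences contains a perfect power}. The second concerns the range of curves. Suppose that $B_n$ is an $l$-th power with $l$ prime. With $c$ an effectively computable absolute constant, we prove the following for all $D$ and $P$.
\begin{itemize}
\item If $B_1$ is even, then $l\le\max\{3,\ord_2B_1+1\}$. If $8\mid n$, then $l=2$, even when $B_1=1$ (Theorem~\ref{thm:even}).
\item If $p$ and $q$ are odd primes dividing $B_1$, and $p\ne q$ or $p=q\equiv1\pmod4$, then $l\le\max\{cp^4,\,2\ord_pB_1,\,2\ord_qB_1\}$ (Theorem~\ref{thm:odd}).
\item If $p$ is any prime dividing $B_1$, then $l\le cp^4\hh(P)$, where $\hh$ is the canonical height (Corollary~\ref{cor:height}).
\end{itemize}
Hence $l\le cB_1^4$ unless $B_1$ is $1$ or a power of a prime $p\equiv3\pmod4$. In those two cases our method gives no bound in terms of $B_1$ alone. Corollary~\ref{cor:finite} gives infinite families of sequences, with $D$ varying, in which only finitely many members contain a perfect power.

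For odd $B_1$ we start from the observation, used in \cite{Reynolds,Alfaraj,NS}, that \eqref{eqn:val} forces $n$ to be highly divisible. From the divisors of $n$ in $\Z[i]$ we construct $\gg l^2$ points on a superelliptic curve that does not depend on $D$. An argument in the spirit of Dem'janenko, Manin and Mumford (see~\cite[Chapter 5]{Serre}) shows that these points are independent in the Jacobian, whereas descent bounds the rank by $3p^4l$. The general bound of Yu, Yuan and Zhou~\cite{YYZ} for the number of rational points is polynomial in $l$ in this situation, but its degree is too large for our purpose.

The $abc$ conjecture implies a stronger qualitative statement, which we record in Subsection~\ref{sec:abc}. A proof of that conjecture by OpenAI is reported in~\cite{H10}. We have not verified it, and nothing outside that subsection uses it. Without numerical constants, the conjecture does not yield Theorem~\ref{thm:even} or Theorem~\ref{thm:nine}.

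Constants implied by $O$ and $\ll$ are absolute and effective, except in Subsection~\ref{sec:abc}.

\section{Associating a superelliptic curve}

\subsection{A coordinate independent of $D$}

The function $t=x^2/D$ is the quotient map of $E_D$ by $\Z[i]^*$. Over $\overline\Q$ we identify $E_D$ with $E_1$, so that $t$ becomes $x^2$. For nonzero $\alpha\in\Z[i]$ we have $t(\alpha R)=\varphi_\alpha(t(R))$, where $\varphi_\alpha$ is a rational function of degree $N\alpha=|\alpha|^2$ that does not depend on $D$. It has good reduction outside $2$, it is unramified outside the fibres over $0,-1,\infty$, and $\varphi_\alpha(t)\sim\alpha^{-4}t$ at infinity. For example,
\begin{equation}\label{eqn:double}
\varphi_2(t)=\frac{(t-1)^4}{16t(t+1)^2},\qquad \varphi_2(t)+1=\frac{(t^2+6t+1)^2}{16t(t+1)^2}.
\end{equation}
We normalize the canonical height by $\hh(R)=h(t(R))+O(1)$, where $h$ is the absolute logarithmic height. Then $\hh(\alpha R)=N\alpha\,\hh(R)$. By Northcott's theorem, $\hh(R)\gg1$ for non-torsion $R\in E_D(\Q)$.

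For odd $m>0$, the $m$-th division polynomial of $E_1$ is a polynomial $\Psi_m\in\Z[t]$. It is separable, of degree $(m^2-1)/4$, with leading coefficient $m$. We write $\Psi_m(U,V)$ for the corresponding binary form. We have
\[
\Psi_3=3t^2+6t-1,\qquad \Psi_5=(5t^2+2t+1)(t^4+12t^3-26t^2-52t+1).
\]

Let $v$ be a place of $\overline\Q$ above a prime $q$, normalized by $\ord_vq=1$. Choose a model with good reduction at $v$, with first coordinate $x'$, and put $\lambda_v=\max\{0,-\frac12\ord_vx'\}$. Thus $\lambda_v(R)>0$ exactly when $R$ reduces to $\OO$ on this model. For $v\nmid2$ we have $4\lambda_v=\max\{0,-\ord_vt\}$. As $\lambda_v$ is the N\'eron local height and $E_1$ has discriminant $-64$, we have
\begin{equation}\label{eqn:local}
\lambda_v(mR)=m^2\lambda_v(R)+\ord_v\Psi_m(t(R))-\tfrac12(m^2-1)\ord_v2
\end{equation}
for odd $m$ with $mR\ne\OO$; see \cite[Chapter VI]{Silverman94}. For $\alpha\in\Z[i]$, the formal group gives
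\begin{equation}\label{eqn:formal}
\lambda_v(\alpha R)=\lambda_v(R)+\ord_v\alpha
\end{equation}
if $\lambda_v(R)>0$ and $v\nmid\alpha$, and also if $\lambda_v(R)\ge1$ and $v\nmid2$.

\begin{proposition}\label{prop:basic}
Let $R\in E_D(\Q)$ be non-torsion and write $t(R)=U/V$ in lowest terms with $V>0$. Put $\epsilon=\ord_2\Psi_3(U,V)$, so $\epsilon=0$ if $2\mid UV$, $\epsilon=2$ if $4\mid U+V$, and $\epsilon=3$ otherwise.
\begin{enumerate}[(a)]
\item $D\equiv UV(U+V)^2$ modulo $(\Q^*)^4$. In particular, $t(R)$ determines $D$ and leaves at most four choices for $R$.
\item $B(R)^4$ is the largest fourth power dividing $V$.
\item $\lambda_v(2R)>0$ for all $v\mid2D$.
\item For odd $m>0$, the quotient $B(mR)/B(R)$ is odd and equal to
\[
2^{-\epsilon(m^2-1)/8}\,|\Psi_m(U,V)|.
\]
The denominator of $t(mR)$ is $V\,(B(mR)/B(R))^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from $y^4=D^3t(t+1)^2$. If $q\mid V$, then (a) shows that $\ord_qD$ is the remainder of $\ord_qV$ modulo $4$. So (b) follows from $x^2=Dt$.

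If $q\mid D$ is odd, then $t(R)\equiv0,-1$ or $\infty\pmod q$ by (a), and \eqref{eqn:double} gives (c) for $v\mid q$. Now let $v\mid2$. If $\lambda_v(R)=0$, then \eqref{eqn:local} gives $\ord_2\Psi_3(t(R))\ge4$, contrary to $\epsilon\le3$. So $\lambda_v(R)>0$, which completes (c).

Still for $v\mid2$, we get $\lambda_v(mR)=\lambda_v(R)$ for odd $m$. Then \eqref{eqn:local} gives
\[
8\lambda_v(R)=4-\epsilon+2\ord_2V,\qquad \ord_2\Psi_m(U,V)=\epsilon(m^2-1)/8.
\]
In particular $\ord_2V=\max\{0,4\lambda_v(R)-2\}$ does not change when $R$ is replaced by $mR$. For $v\nmid2$, equation \eqref{eqn:local} reads $\lambda_v(mR)-\lambda_v(R)=\ord_v\Psi_m(U,V)$. Hence the denominator of $t(mR)$ is $V$ times the fourth power of the odd part of $\Psi_m(U,V)$. Together with (b) this proves (d).
\end{proof}

\subsection{The curve}

Put $k=\Q(i)$ and fix an odd prime $p$. Let $\Omega$ be the set of the $d=(p^4-1)/4$ roots of $\Psi_{p^2}$, and define
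\[
f=p^{p^2-1}\,\frac{\Psi_{p^2}}{\Psi_p^{p^2+1}}=\prod_{b\in\Omega}(t-b)^{n_b}.
\]
Here $n_b\in\{1,-p^2\}$ and $f(\infty)=1$. For a prime $l>4p^2$, let $C$ be the smooth projective curve given by
\[
C: Y^l=f(t),
\]
and let $J$ be its Jacobian. The cover $t:C\to\Proj^1$ is totally ramified above $\Omega$ and unramified elsewhere. Outside $2p$ the elements of $\Omega$ are integral and pairwise incongruent, so $C$ has good reduction outside $2pl$.

\begin{proposition}\label{prop:points}
Suppose that $p\mid B_1$ and that $B_n$ is an $l$-th power. Let $n=p^2\beta\beta'$ with $\beta,\beta'\in\Z[i]$, where every prime factor of $\beta'$ divides $B_1$. Then there is a point of $C(k)$ above $t(\beta P)$.
\end{proposition}

\begin{proof}
Put $R=\beta P$. By \eqref{eqn:local},
\[
\ord_vf(t(R))=(p^2-1)\ord_vp+\lambda_v(p^2R)-(p^2+1)\lambda_v(pR)+p^2\lambda_v(R).
\]
If $v\mid p$, then $\lambda_v(P)\ge1$ and the right hand side vanishes by \eqref{eqn:formal}. If $v\nmid p$, it vanishes unless $\lambda_v(R)=0<\lambda_v(p^2R)$, and then it equals $\lambda_v(p^2R)$ or $-p^2\lambda_v(p^2R)$. In that case the reduction of $R$ has odd order greater than $1$. So $v\nmid B_1$, and $v\nmid2D$ by Proposition~\ref{prop:basic}(c). Hence $v\nmid\beta'$, and
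\[
\lambda_v(p^2R)=\lambda_v(nP)=\ord_vB_n\equiv0\pmod l.
\]
Thus $f(t(R))$ generates the $l$-th power of a fractional ideal of $\Z[i]$. This ideal is principal, and every unit is an $l$-th power.
\end{proof}

\section{Rank results}

Let $\zeta$ be a primitive $l$-th root of unity, acting on $C$ by $Y\mapsto\zeta Y$. The upper bound for the rank comes from the usual $(1-\zeta)$-descent; see~\cite{PS}.

\begin{proposition}\label{prop:rank}
We have $\rank J(k)\le3p^4l$.
\end{proposition}

\begin{proof}
Put $k'=k(\zeta)$. The group $\Gal(k'/k)=\Gal(\Q(\zeta)/\Q)$ acts semilinearly on the $\Q(\zeta)$-vector space $J(k')\otimes\Q$. By Hilbert's Theorem 90 and the Kummer sequence,
\[
\rank J(k)=\dim_{\Q(\zeta)}J(k')\otimes\Q\le\dim_{\F_l}H^1(G,J[1-\zeta]),
\]
where $G$ is the Galois group of the maximal extension of $k'$ unramified outside $2pl$.

The module $J[1-\zeta]$ is generated by differences of ramification points, so it is a subquotient of the permutation module $\F_l^\Omega$. The field $k(\Omega)$ is the ray class field of $k$ modulo $p^2$, whose degree is prime to $l$. Hence $J[1-\zeta]$ is a direct summand of $\F_l^\Omega$. By Shapiro's lemma and Kummer theory,
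\[
\rank J(k)\le\sum_M\Big(s_M+\frac{\log h_M}{\log l}\Big).
\]
Here $M=k'(b)$ with $b$ running over representatives of the $G$-orbits in $\Omega$, $s_M$ is the number of places of $M$ above $2,p,l,\infty$, and $h_M$ is the class number.

Put $m=[M:\Q]$, so $s_M\le4m$. Since $M/k$ is abelian of conductor dividing $lp^2$, its absolute discriminant satisfies $|\Delta_M|\le(2lp^2)^m$. Every ideal class contains an integral ideal of norm at most $|\Delta_M|^{1/2}$, so
\[
h_M\le\zeta_M(2)\,|\Delta_M|\le(4lp^2)^m\le l^{2m}.
\]
The degrees $m$ add up to $2(l-1)d$. So the rank is at most $12(l-1)d\le3p^4l$.
\end{proof}

For the lower bound we need an independence statement that is uniform in $l$.

\begin{proposition}\label{prop:indep}
There is an effectively computable absolute integer $K\ge1$ with the following property. Let $X\ge l$ be an integer, and let $\cA$ be a set of pairwise non-associate nonzero $\alpha\in\Z[i]$ with $p^2|\alpha|\le X$. Let $R\in E_D(\Q)$ have height $H=\hh(R)\ge X^K$, and suppose that
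\begin{equation}\label{eqn:far}
\log|t(mR)|_v\le X^{-K}H\qquad(1\le m\le X^2)
\end{equation}
for $v=\infty$ and for all primes $v\le X^2$. For $\alpha\in\cA$ let $Q_\alpha\in C(\overline\Q)$ lie above $t(\alpha R)$. Then no nonzero divisor $\sum c_\alpha Q_\alpha$ is principal.
\end{proposition}

\begin{proof}
Suppose that $\sum c_\alpha Q_\alpha$ is the divisor of a nonconstant function $g$. Write $Q_\alpha=(t_\alpha,y_\alpha)$ and $t_0=t(R)$. Choose $\gamma\in\cA$ with $|c_\gamma|$ maximal, and put $Q=(t_\gamma,\zeta y_\gamma)$. Let $W$ be the point of $C$ above a simple zero $b_0$ of $f$. We apply the product formula to $g(Q)/g(W)$.

Put $\eta=X^{-K}H\ge1$. We write $O^*(A)$ for a quantity of absolute value at most $X^{O(1)}A$, where the exponent does not depend on $K$. For instance, $\#\cA=O^*(1)$ and $\deg g=O^*(|c_\gamma|)$. Absolute values extend the standard ones on $\Q$. Sums over places are taken in a sufficiently large number field, with the usual weights, which add up to $1$ above each place of $\Q$. Let $S$ consist of the places above $\infty$ and above the primes up to $X^2$.

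Call $\tau\in\Proj^1(\overline\Q)$ \emph{special} if $\tau=t(T)$ for a torsion point $T$ of order at most $X^2$. Since reduction is injective on torsion of order prime to the residue characteristic, distinct special values are incongruent at every $v\notin S$.

\smallskip
\emph{Step 1: separation at the places in $S$.}
A nonzero algebraic number $a$ of degree and height $O^*(1)$ satisfies $\log|a|_v=O^*(1)$ for all $v$. We claim that
\begin{equation}\label{eqn:sep}
\log|t_0-\tau|_v=O^*(\eta)\qquad(v\in S,\ \tau\ne\infty\text{ special}).
\end{equation}
The upper bound follows from \eqref{eqn:far} with $m=1$. For the lower bound, note that $\tau$ is a pole of $\varphi_m$ for some $m\le X^2$. The zeros and poles of $\varphi_m$ have degree and height $O^*(1)$. So if $|t_0-\tau|_v$ is less than half the distance from $\tau$ to the other zeros and poles, then factoring $\varphi_m$ gives $\log|\varphi_m(t_0)|_v=-a\log|t_0-\tau|_v+O^*(1)$, where $a\ge1$ is the order of the pole. Now \eqref{eqn:far} proves the claim.

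The functions $\varphi_\alpha$, $\varphi_\alpha-b$ and $\varphi_\alpha-\varphi_\beta$, for $b\in\Omega$ and distinct $\alpha,\beta\in\cA$, have only special zeros and poles. Their leading coefficients are $\alpha^{-4}$ or $\alpha^{-4}-\beta^{-4}$. Put $\Sigma=\Omega\cup\{t_\alpha:\alpha\in\cA\}$. By \eqref{eqn:sep} there is a $\delta\in(0,\frac12)$ with $\log\delta=O^*(\eta)$ such that
\begin{equation}\label{eqn:delta}
|a|_v\le1/\delta\quad\text{and}\quad|a-a'|_v\ge\delta\qquad(v\in S,\ a,a'\in\Sigma,\ a\ne a').
\end{equation}

\smallskip
\emph{Step 2: the contribution of $S$.} We show that
\begin{equation}\label{eqn:bad}
\log|g(Q)/g(W)|_v=O^*(\eta\deg g)\qquad(v\in S).
\end{equation}

Let $v$ be archimedean. We use the distortion theorem \cite[Theorem 5.1]{Hayman}: if $\phi$ is holomorphic and zero-free on the unit disc and takes no value more than $N$ times, then
\[
|\phi'(0)|\le4N|\phi(0)|,\qquad \big|\log|\phi(z)/\phi(0)|\big|\le2N\log\frac{1+|z|}{1-|z|}.
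\]
We take $N=\deg g$. The function $g$ has no zeros or poles on the sheet through $Q$ above $|t-t_\gamma|<\delta$. It also has none above $|t-b_0|<\delta$, where $(t-b_0)^{1/l}$ is a coordinate. So on the parts of these two discs of radius $\delta/3$ in $t$, the function $\log|g|$ varies by $O(N\log l)$. Moreover $|d\log g/dt|\le4N/\dist(t,\Sigma)$ on every sheet.

Join the two circles of radius $\delta/3$ by a straight segment, with detours along the circles of radius $\delta/3$ about the other points of $\Sigma$. By \eqref{eqn:delta}, the integral of $|dt|/\dist(t,\Sigma)$ along this path is $O(\#\Sigma\log(1/\delta))$. Lifting the path, starting on the sheet of $Q$, gives \eqref{eqn:bad}.

Let $v$ be finite and put $\delta'=\delta/(2l^2)$. Then $f$ has an analytic $l$-th root on $|t-t_\gamma|_v\le\delta'$, and $f/(t-b_0)$ has one on $|t-b_0|_v\le\delta'$. So the components containing $Q$ and $W$ of the preimages of these two discs are again discs. On each of them $g$ has no zeros or poles, so $|g|_v$ is constant there.

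In the Berkovich line, the boundary points of the two discs are joined by a segment of length $O(\log(1/\delta'))$. A finite morphism of curves is piecewise linear for the path metric, with integer expansion factors between $1$ and its degree; see~\cite[Section 4]{ABBR}. Apply this to $t$. The segment lifts to a path of no greater length that starts at the boundary of the disc about $Q$. This path ends at the boundary of the disc about $W$, which is the only point above the end point. Now apply the same fact to $g$: along the lifted path, $\log|g|_v$ has slopes of absolute value at most $\deg g$. This proves \eqref{eqn:bad}.

\smallskip
\emph{Step 3: the product formula.}
For $v\notin S$, let $i_v$ denote the intersection multiplicity of two distinct points on the smooth model of $C$ or of $\Proj^1$. It is $-\log|z-z'|_v$ for points with parameters $z,z'$ in the same residue disc, and $0$ for points in different residue discs. Put $I=\sum_{v\notin S}i_v$. By the product formula and \eqref{eqn:delta},
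\begin{equation}\label{eqn:line}
I(a,a')=h(a)+h(a')+O^*(\eta)
\end{equation}
for distinct $a,a'\in\Sigma$. By \eqref{eqn:far} and \eqref{eqn:sep}, the same holds for $a=t_0$ and special $a'$.

The special fibre of $C$ at $v\notin S$ is irreducible, so
\[
-\log|g(Q)/g(W)|_v=\sum_\alpha c_\alpha\big(i_v(Q,Q_\alpha)-i_v(W,Q_\alpha)\big).
\]
On the residue disc above $b\in\Omega$ there is a parameter $s$ with $s^l=t-b$ and $Y=s^{n_b}w(t)$, where $w$ is a unit power series in $t-b$. This gives
\[
l\,i_v(W,Q_\alpha)=i_v(b_0,t_\alpha),\qquad l\,i_v(Q,Q_\gamma)=\sum_{b\in\Omega}i_v(b,t_\gamma).
\]
Since $h(t_\alpha)=N\alpha\,H+O(1)$, we obtain from \eqref{eqn:bad} and \eqref{eqn:line} that
\begin{gather}
\sum_\alpha c_\alpha\big(l\,I(Q,Q_\alpha)-N\alpha\,H\big)=O^*(\eta|c_\gamma|),\label{eqn:relation}\\
l\,I(Q,Q_\gamma)=d\,N\gamma\,H+O^*(\eta).\label{eqn:diag}
\end{gather}

Let $L\ge1$ be an integer and put $\mathcal E=\eta+H/L+L^{c_0}$, with $c_0$ a sufficiently large absolute constant. In Steps 4 and 5 we prove that
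\begin{equation}\label{eqn:offdiag}
l\,I(Q,Q_\alpha)=(N\alpha+N\gamma)H+O^*(\mathcal E)\qquad(\alpha\ne\gamma).
\end{equation}
Substitute \eqref{eqn:diag} and \eqref{eqn:offdiag} in \eqref{eqn:relation} and use $\sum c_\alpha=0$. This gives $(d-2)N\gamma\,H=O^*(\mathcal E)$. Taking for $L$ a large fixed power of $X$, we conclude that $H=O^*(\eta)$. This is false if $K$ is large enough.

\smallskip
\emph{Step 4: the local terms in \eqref{eqn:offdiag}.}
Fix $\alpha\ne\gamma$. Put
\[
F=\frac{f\circ\varphi_\alpha}{f\circ\varphi_\gamma},\qquad u=\frac{y_\alpha}{y_\gamma},\qquad\text{so that } u^l=F(t_0).
\]
The zeros and poles of $f\circ\varphi_\alpha$ come from the set $E_1[p^2\alpha]\setminus E_1[\alpha]$, which generates $E_1[p^2\alpha]$. As $\alpha$ and $\gamma$ are not associate, $F$ is not constant. Its zeros and poles are special, of order $1$, $p^2$ or $p^2+1$. Hence $Y^l-F$ is irreducible over $\overline\Q(t)$.

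For $v\notin S$ put
\[
m_v=\sum_{b\in\Omega}\min\{i_v(t_\alpha,b),i_v(t_\gamma,b)\},\qquad e_v=i_v(t_\alpha,t_\gamma)-m_v\ge0.
\]
For $\xi\in\mu_l$, let $\mathbf 1_v(\xi)$ be $1$ if $u\equiv\xi$ at $v$, and $0$ otherwise. We claim that
\begin{equation}\label{eqn:iv}
i_v(Q,Q_\alpha)=m_v/l+e_v\mathbf 1_v(\zeta).
\end{equation}
This is clear if $t_\alpha\not\equiv t_\gamma$, and also if their common reduction is not a branch point, because the cover is \'etale there. If both reduce to $b\in\Omega$, consider the $l$ numbers $s(Q)-\xi s(Q_\alpha)$ for $\xi\in\mu_l$. Their product is $t_\gamma-t_\alpha$. Each has valuation $-\log|\cdot|_v$ at least $m_v/l$, and at most one has larger valuation. If $e_v>0$, that one is $s(Q)-s(Q_\alpha)$ precisely when $u\equiv\zeta$, since $l\nmid n_b$. This proves \eqref{eqn:iv}.

With $\Delta$ the diagonal of $\Proj^1\times\Proj^1$, consider the effective divisor
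\[
Z=\sum_\tau z_\tau\,(\tau)=(\varphi_\alpha,\varphi_\gamma)^*\Delta-\sum_{b\in\Omega}\min\{\varphi_\alpha^*b,\varphi_\gamma^*b\}.
\]
It has degree $O^*(1)$ and special support. For $v\notin S$, the maps $\varphi_\alpha$ and $\varphi_\gamma$ have good and distinct reductions, and $t_0$ is congruent to at most one special value. Hence $e_v=\sum_\tau z_\tau i_v(t_0,\tau)$, and \eqref{eqn:iv} gives
\begin{equation}\label{eqn:split}
l\,I(Q,Q_\alpha)-I(t_\alpha,t_\gamma)=\sum_\tau z_\tau\big(l\,I_{\tau,\zeta}-I(t_0,\tau)\big),
\end{equation}
where $I_{\tau,\xi}=\sum_{v\notin S}i_v(t_0,\tau)\mathbf 1_v(\xi)$.

We have $F(\tau)=1$ whenever $z_\tau>0$. This is immediate if $\varphi_\alpha(\tau)\notin\Omega$. If $\varphi_\alpha(\tau)=b\in\Omega$, then $\varphi_\alpha-b$ and $\varphi_\gamma-b$ have simple zeros at $\tau$ and their difference has a multiple zero, so again $F(\tau)=1$.

\smallskip
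\emph{Step 5: distribution over the roots of unity.}
Fix $\tau$ with $z_\tau>0$. Then
\[
\sum_{\xi\in\mu_l}I_{\tau,\xi}=I(t_0,\tau)=H+O^*(\eta).
\]
It suffices to prove that
\begin{equation}\label{eqn:upper}
l\,I_{\tau,\xi}\le H+O^*(\mathcal E)\qquad\text{for every }\xi\in\mu_l.
\end{equation}
Indeed, equality then holds in \eqref{eqn:upper} up to $O^*(\mathcal E)$, and \eqref{eqn:offdiag} follows from \eqref{eqn:split} and \eqref{eqn:line}. The bound \eqref{eqn:upper} is an instance of the decomposition theorem of Sprind\v{z}uk and Bombieri (see \cite{Bombieri,Abouzaid}). We give the standard argument in order to track the dependence on $X$.

Put $z=t-\tau$, or $z=1/t$ if $\tau=\infty$, and let $z_0$ be the value of $z$ at $t_0$. Let $y(z)=\xi+\cdots$ be the power series with $y^l=F$. It is $\xi$ times a product of $O^*(1)$ binomial series. So its coefficients are integral outside $S$, and the first $lL$ of them have height at most $(XL)^{O(1)}$. By Cramer's rule there is a polynomial $A(z,Y)\ne0$ with $\deg_zA<L$ and $\deg_YA<l$ such that $A(z,y(z))$ vanishes to order at least $lL-1$. Its coefficients can be taken integral outside $S$ and of height at most $(XL)^{O(1)}$.

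If $A(z_0,u)=0$, then $z_0$ is a zero of the resultant of $A$ and $Y^l-F$ with respect to $Y$. This resultant is nonzero by irreducibility. So $H\le(XL)^{O(1)}$, and \eqref{eqn:upper} is trivial. Suppose that $A(z_0,u)\ne0$. At each place contributing to $I_{\tau,\xi}$, the series $y(z_0)$ converges to $u$. Since $l\,h(u)=h(F(t_0))=O^*(H)$, we get
\[
(lL-1)I_{\tau,\xi}\le h(A(z_0,u))\le LH+O^*(H)+(XL)^{O(1)}.
\]
Dividing by $L$ gives \eqref{eqn:upper}.
\end{proof}

\section{The case of odd primes dividing $B_1$}

Identify $E_D(\C)$ with $\C/\Z[i]$, and let $\|R\|$ be the distance from $R$ to $0$. As $t$ has a pole of order $4$ at $\OO$ and no other poles,
\begin{equation}\label{eqn:arch}
\log^+|t(R)|=-4\log\|R\|+O(1).
\end{equation}

\begin{theorem}\label{thm:odd}
There is an effectively computable absolute constant $c$ such that the following holds for all $D$ and $P$. Let $p$ and $q$ be odd primes dividing $B_1$, with $p\ne q$ or $p=q\equiv1\pmod4$. If some $B_n$ is an $l$-th power with $l$ prime, then
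\[
l\le\max\{cp^4,\ 2\ord_pB_1,\ 2\ord_qB_1\}.
\]
\end{theorem}

\begin{proof}
We may assume that $l$ exceeds $4p^2$, $2\ord_pB_1$, $2\ord_qB_1$ and a large absolute constant. By \eqref{eqn:val}, both $\ord_pn$ and $\ord_qn$ are at least $l/2$. If $p\ne q$, let $\varpi_1=p$ and $\varpi_2=q$. Otherwise let $\varpi_1,\varpi_2$ be conjugate Gaussian primes with product $p$. Put
\[
\kappa=K+5,\qquad j=\Big\lfloor\frac{l}{4\kappa+2}\Big\rfloor-2,\qquad X=(\varpi_1\varpi_2)^{j+2},
\]
and let $\cA=\{\varpi_1^a\varpi_2^b:0\le a,b\le j\}$. Then $X\ge l$ and $X^{2\kappa+1}\mid n$, and $p^2\alpha\mid X$ for all $\alpha\in\cA$.

Let $R=\nu P$ be one of the two points
\[
R'=(n/X^{\kappa+1})P,\qquad R''=(n/X)P=X^\kappa R'.
\]
By Proposition~\ref{prop:points}, there is a point $Q_\alpha\in C(k)$ above $t(\alpha R)$ for every $\alpha\in\cA$. Also $\nu\ge X^\kappa$, so $\hh(R)=\nu^2\hh(P)\gg X^{2\kappa}$. We show that for one of the two choices of $R$,
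\begin{equation}\label{eqn:goal}
\log^+|t(mR)|_v\ll X^{4-\kappa}\hh(R)
\end{equation}
for all $m$ and $v$ as in \eqref{eqn:far}. As $X$ is large, this implies \eqref{eqn:far}.

Let $v\le X^2$ be a prime. The model $E_D$ is minimal and has integral $j$-invariant, so $v\mid B_r$ for some $r\le4(2v+1)$. By \eqref{eqn:val} and Proposition~\ref{prop:basic}(b),
\[
\log^+|t(mR)|_v\le4\log B_r+4\log(m\nu)+3\log v\ll X^4\hh(P)+\log\nu\ll X^4\hh(R)/\nu.
\]
So \eqref{eqn:goal} holds at $v$ for both choices.

For $v=\infty$, let $\delta'=\|m'R'\|$ and $\delta''=\|m''R''\|$ be the minima of $\|mR'\|$ and $\|mR''\|$ over $1\le m\le X^2$. Represent $m'R'$ and $m''R''$ by $\theta',\theta''\in\C$ of absolute values $\delta',\delta''$. Then $m''X^\kappa\theta'-m'\theta''\in\Z[i]$. If this number is nonzero, then $\max\{\delta',\delta''\}\ge\frac12X^{-\kappa-2}$, and \eqref{eqn:arch} gives \eqref{eqn:goal} for one of the two points. If it is zero, then $\delta''\ge\delta'$, and \eqref{eqn:arch} gives
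\[
\log^+|t(mR'')|\le h(t(m'R'))+O(1)\ll X^4\hh(R')=X^{4-2\kappa}\hh(R'').
\]
So in this case \eqref{eqn:goal} holds for $R''$.

By Proposition~\ref{prop:indep}, the classes of $Q_\alpha-Q_1$ for $\alpha\in\cA\setminus\{1\}$ are independent in $J(k)$. Proposition~\ref{prop:rank} now gives $(j+1)^2-1\le3p^4l$. Since $j\gg l$, we conclude that $l\ll p^4$.
\end{proof}

\begin{remark}
If $B_1$ is a power of one prime $p\equiv3\pmod4$, the construction yields only about $l$ points. This does not contradict Proposition~\ref{prop:rank}.
\end{remark}

\section{The case of even $B_1$}

Here a ternary equation appears whose coefficients do not involve $D$.

\begin{proposition}\label{prop:four}
Let $R\in E_D(\Q)$ be non-torsion with $t(R)=U/V$ in lowest terms and $UV$ even. Then $B(4R)$ is not an $l$-th power for any prime $l\ge5$. If $\gcd(U+V,D)=1$, it is not a cube either.
\end{proposition}

\begin{proof}
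Put $s=U+V$, $z=U-V$ and $w=U^2+6UV+V^2$. The integers $s$, $z$, $w$ and $2UV$ are nonzero and pairwise coprime, and
\begin{equation}\label{eqn:ternary}
z^2+w=2s^2.
\end{equation}
Applying \eqref{eqn:double} twice shows that the denominator of $t(4R)$ is $2^8|UV|s^2z^4w^4$. Suppose that $B(4R)$ is an $l$-th power with $l$ an odd prime. By Proposition~\ref{prop:basic}(b), $z$ and $w$ are then $l$-th powers.

Bennett and Skinner~\cite[Theorem 1.1]{BS} proved that, for a prime $l\ge5$, the only solutions of $a^l+b^l=2s^2$ in nonzero pairwise coprime integers have $a=b=1$, or $l=5$ and $\{a,b\}=\{3,-1\}$. In \eqref{eqn:ternary} one of $a,b$ is a square, so $z^2=w$. This contradicts $w-z^2=8UV\ne0$.

Let $l=3$ and $\gcd(s,D)=1$. By Proposition~\ref{prop:basic}(a), $|s|$ is a square, and then $s$ is a cube by part (b). By Euler's theorem, $a^3+b^3=2c^3$ with $c\ne0$ forces $a=b$. So again $z^2=w$.
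\end{proof}

\begin{theorem}\label{thm:even}
Suppose that $B_n$ is an $l$-th power with $l$ an odd prime.
\begin{enumerate}[(a)]
\item We have $8\nmid n$.
\item Let $e=\ord_2B_1>0$. Assume that $l\ge5$, or that no odd prime $q$ has $\ord_qD=2$. Then $4\nmid n$, and $l$ divides $e$ or $e+1$.
\end{enumerate}
In particular, $l\le\max\{3,\ord_2B_1+1\}$ whenever $B_1$ is even.
\end{theorem}

\begin{proof}
Suppose that $4\mid n$. Put $R=(n/4)P$ and $t(R)=U/V$. In both parts we check that Proposition~\ref{prop:four} gives a contradiction.

In (b), $V$ is even, so $U+V$ is odd. By Proposition~\ref{prop:basic}(a), a prime $q$ dividing both $U+V$ and $D$ has $\ord_qD=2$. Hence $4\nmid n$, and \eqref{eqn:val} shows that $\ord_2B_n\in\{e,e+1\}$.

In (a), suppose that $8\mid n$ and write $t((n/8)P)=U'/V'$ in lowest terms. Then
\[
\frac UV=\frac{(U'-V')^4}{16U'V'(U'+V')^2}.
\]
This has positive $2$-adic valuation if $4\mid U'-V'$ and negative valuation otherwise, so $UV$ is even. By \eqref{eqn:double}, a prime dividing the odd number $U+V$ divides $(U'+V')^2+4U'V'$. So it does not divide $U'V'(U'+V')$, and therefore it does not divide $D$.
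\end{proof}

\begin{example}\label{ex:family}
Let $b>1$. For infinitely many integers $j$, the number $D=j(1-jb^4)$ is squarefree. The point $P=\big((1-jb^4)/b^2,(1-jb^4)/b^3\big)$ lies on $E_D$ and is non-torsion, since it is not integral. It has $B_1=b$ and $B_2=2b$. So every $b>1$ is the first term of infinitely many sequences. Taking $b=2^{l-1}$ gives $B_2=2^l$, so the bound in Theorem~\ref{thm:even} is attained for every odd prime $l$.
\end{example}

Combining Theorems~\ref{thm:odd} and~\ref{thm:even} gives a bound for every non-integral point.

\begin{corollary}\label{cor:height}
Let $p$ be a prime dividing $B_1$. If some $B_n$ is an $l$-th power with $l$ prime, then $l\ll p^4\hh(P)$.
\end{corollary}

\begin{proof}
Since $\log B_1\ll\hh(P)$, the two theorems leave only the case where $p$ is odd and $B_1$ is a power of $p$. Let $P'$ be a nonzero multiple of $P$ and put $H=\hh(P')$. We first show that $H\le c_1$, for an absolute constant $c_1$, if $B(p^2P')$ is a power of $p$.

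Put $t_j=t(p^jP')$ and let $V$ be the denominator of $t_0$. For $j\le2$, the denominator of $t_j$ is $p^{4j}V\le V^{j+1}$, by Proposition~\ref{prop:basic}(d) and \eqref{eqn:val}. Hence
\[
\log^+|t_j|\ge(p^{2j}-j-1)H-O(1).
\]
We also have $4\log p\le H+O(1)$. So for large $H$, the case $j=1$ and \eqref{eqn:arch} give $\|pP'\|<1/(2p)$. Then $\|p^2P'\|\ge\|pP'\|$, so $\log^+|t_2|\le p^2H+O(1)$. This contradicts the case $j=2$.

Now take $P'=p^aP$ with $a\ge0$ minimal such that $\hh(P')>c_1$. If $a>0$, then $p\ll1$. So in all cases $\hh(P')\ll\hh(P)$. The odd number $B(p^2P')$ has at least two prime factors, and $\log B(p^2P')\ll p^4\hh(P)$. We may assume that $l>\ord_pB(p^2P')$, and then $p^{a+2}\mid n$ by \eqref{eqn:val}. Now apply Theorem~\ref{thm:odd} to $p^2P'$.
\end{proof}

Because the bounds in the two theorems do not involve $D$, they also give finiteness in families.

\begin{corollary}\label{cor:finite}
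Fix a prime $p\ge5$ and an integer $e\ge1$. Consider the pairs $(D,P)$ with $\ord_pB_1=1$. If $p\equiv3\pmod4$, require also that $1\le\ord_qB_1\le e$ for some prime $q\ne p$. Then there are only finitely many triples $(D,P,n)$ for which $B_n$ is a perfect power.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:odd} and~\ref{thm:even} we may fix the prime exponent $l$. By \eqref{eqn:val} we have $p\mid n$. Put $R=(n/p)P$ and $t(R)=U/V$. Again by \eqref{eqn:val}, $B_n/(pB(R))$ is an integer coprime to $pB(R)$, so it is an $l$-th power. Proposition~\ref{prop:basic}(d) gives
\[
\Psi_p(U,V)=\pm2^{\epsilon(p^2-1)/8}\,p\,y^l,\qquad y\in\Z.
\]
For a separable binary form $F$ of degree at least $5$ and fixed $l\ge2$, the equation $F(U,V)=y^l$ has only finitely many solutions with $U,V$ coprime \cite[Theorem 1]{DG}. As $\deg\Psi_p\ge6$, there are finitely many values of $t(R)$. By Proposition~\ref{prop:basic}(a) there are then finitely many pairs $(D,R)$. By the Mordell--Weil theorem, each comes from finitely many $(P,n)$.
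\end{proof}

\section{Explicit examples}

Table~\ref{tab:nine} lists the nine sequences of Dahmen and van Langen, with their numbering. They proved \cite[Section 5]{DvL} that if a term is an $l$-th power with $l$ prime, then $l$ appears in the last column. We eliminate these exponents by congruences that can be checked by hand.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|c|c|l}
case & $D$ & $x(P)$ & $B_1$ & remaining $l$\\ \hline
(i) & $125$ & $121/4$ & $2$ & $2$\\
(ii) & $125$ & $500/121$ & $11$ & $2,3,5,11$\\
(iii) & $-17$ & $-153/49$ & $7$ & $2,3,5,7,11,13,17$\\
(iv) & $3$ & $1/4$ & $2$ & $2$\\
(v) & $3$ & $27/121$ & $11$ & $2,3,5,7,11,13,17$\\
(vi) & $-2$ & $9/4$ & $2$ & $2$\\
(vii) & $-2$ & $-1/169$ & $13$ & $2$\\
(viii) & $-2$ & $2\cdot1525^2/1343^2$ & $17\cdot79$ & $2,3,5,79$\\
(ix) & $-2$ & $-8/9$ & $3$ & $2,3$
\end{tabular}
\medskip
\caption{The nine sequences and the exponents left open in \cite{DvL}.}
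\label{tab:nine}
\end{table}

We first reduce to odd indices. Write $n=2^am$ with $m$ odd. If $B_1$ is odd and $B_n$ is an $l$-th power, then so is $B_m$, by \eqref{eqn:val} and because $B_m$ is odd. If $B_1=2$ and $B_n$ is a square, then $a$ is odd and $B_{2m}$ is a square, again by \eqref{eqn:val}.

\subsection{Squares}

\begin{proposition}\label{prop:square}
In the notation of Proposition~\ref{prop:basic}, suppose that $\epsilon$ is even. Let $N>0$ be a divisor of $U$ or of $U+V$ with $N\equiv1\pmod4$, or a divisor of $U-V$ with $N\equiv1\pmod8$. Then for all odd $m>0$ we have the equality of Jacobi symbols
\[
\Big(\frac{B(mR)}N\Big)=\Big(\frac{B(R)}N\Big).
\]
\end{proposition}

\begin{proof}
We have $U\equiv\tau V\pmod N$ with $\tau=0,-1,1$ respectively, and $\Psi_3(\tau)=-1,-4,8$ respectively. Here $\tau=t(T)$ for a point $T$ of order $2$ or $4$, so $mT=\pm T$. Hence \eqref{eqn:local} gives $\Psi_m(\tau)=\pm\Psi_3(\tau)^{(m^2-1)/8}$. By Proposition~\ref{prop:basic}(d),
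\[
B(mR)/B(R)\equiv\pm\big(2^{-\epsilon}\Psi_3(\tau)V^2\big)^{(m^2-1)/8}\pmod N.
\]
The right hand side has Jacobi symbol $1$.
\end{proof}

Take $R=2P$ in cases (i), (iv) and (vi), and $R=P$ in the others. Each row of Table~\ref{tab:squares} satisfies the hypotheses of Proposition~\ref{prop:square} and has $\big(\frac{B(R)}N\big)=-1$. So none of the nine sequences contains a square.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|c|c|c|c}
case & $U$ & $V$ & $B(R)$ & $N$ & $N$ divides\\ \hline
(i) & $12641^4$ & $125\cdot5676^4$ & $5676$ & $12641$ & $U$\\
(ii) & $2000$ & $11^4$ & $11$ & $12641$ & $U-V$\\
(iii) & $-1377$ & $7^4$ & $7$ & $17$ & $U$\\
(iv) & $47^4$ & $3\cdot28^4$ & $28$ & $2593$ & $U+V$\\
(v) & $243$ & $11^4$ & $11$ & $61$ & $U+V$\\
(vi) & $-113^4$ & $2\cdot84^4$ & $84$ & $113$ & $U$\\
(vii) & $-1$ & $2\cdot13^4$ & $13$ & $577$ & $U-V$\\
(viii) & $-2\cdot1525^4$ & $1343^4$ & $1343$ & $5$ & $U$\\
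(ix) & $-32$ & $81$ & $3$ & $113$ & $U-V$
\end{tabular}
\medskip
\caption{Moduli that exclude squares.}
\label{tab:squares}
\end{table}

\subsection{Odd exponents}

If $B_n$ is an $l$-th power and $p\mid B_1$, then every $p^jB_{n/p^j}$ with $p^j\mid n$ is an $l$-th power as well. We compare this with a form of Ward's periodicity~\cite{Ward} modulo an auxiliary prime.

\begin{proposition}\label{prop:aux}
Let $B_1$ be odd, let $p$ be a prime with $\ord_pB_1=1$, and let $l$ be an odd prime. Suppose there are a prime $\pi\equiv1\pmod l$ with $\pi\nmid D$, and positive integers $M$ and $a$, such that
\begin{enumerate}[(1)]
\item the order of $P$ in $E_D(\F_\pi)$ is even and divides $M$, and $l\nmid M$;
\item $p^a\equiv1\pmod M$ and $a\le l-1$, with $a\le l-2$ if $p=l$;
\item $p^{(\pi-1)/l}\not\equiv1\pmod\pi$.
\end{enumerate}
Then no $B_n$ is an $l$-th power.
\end{proposition}

\begin{proof}
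Let $\chi:\F_\pi^*\to\F_l$ be a surjective homomorphism. By (1), $\pi\nmid B_m$ for odd $m>0$, so we can define $G(m)=\chi(B_m/B_1)$. We have $\chi(-1)=0$, and $\chi(p)\ne0$ by (3).

Let $u>0$ with $u\equiv1\pmod M$, so that $uP\equiv P\pmod\pi$. The identity $\Psi_{um}=\Psi_u^{m^2}\cdot(\Psi_m\circ\varphi_u)$ and Proposition~\ref{prop:basic}(d) give
\begin{equation}\label{eqn:G}
G(um)=G(m)+m^2G(u)\qquad(m\text{ odd}).
\end{equation}
Choose $u'>0$ with $u'\equiv1\pmod M$ and $l\mid u'$. Computing $G(uu')$ in two ways from \eqref{eqn:G}, we find
\begin{equation}\label{eqn:G2}
G(u)=(1-u^2)G(u').
\end{equation}

Suppose that $B_n$ is an $l$-th power. We may take $n$ odd. By \eqref{eqn:val} we have $p^{l-1}\mid n$, and $G(n/p^j)=G(n)-j\chi(p)$ for $0\le j\le l-1$. Take $u=p^a$ and $m=n/p^a$ in \eqref{eqn:G}. This gives
\[
m^2G(u)=a\chi(p)\ne0.
\]
By \eqref{eqn:G2} it follows that $p^{2a}\not\equiv1\pmod l$. Then (2) and Fermat's little theorem give $a\le l-2$. So we can also apply \eqref{eqn:G} to $m/p$, which gives $(m/p)^2G(u)=a\chi(p)$. Comparing the two equations yields $p^2\equiv1\pmod l$, a contradiction.
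\end{proof}

Table~\ref{tab:odd} gives suitable data for every odd exponent in Table~\ref{tab:nine}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|c|c|c|c|c}
$l$ & case & $p$ & $\pi$ & $M$ & $a$ & $p^{(\pi-1)/l}\bmod\pi$\\ \hline
$3$ & (ii), (v) & $11$ & $7$ & $8$ & $2$ & $2$\\
$3$ & (iii) & $7$ & $31$ & $16$ & $2$ & $25$\\
$3$ & (viii) & $17$ & $7$ & $8$ & $1$ & $2$\\
$3$ & (ix) & $3$ & $7$ & $2$ & $1$ & $2$\\
$5$ & (ii), (v) & $11$ & $31$ & $16$ & $4$ & $4$\\
$5$ & (iii) & $7$ & $31$ & $16$ & $2$ & $4$\\
$5$ & (viii) & $17$ & $31$ & $32$ & $2$ & $8$\\
$7$ & (iii) & $7$ & $127$ & $32$ & $4$ & $64$\\
$7$ & (v) & $11$ & $71$ & $12$ & $2$ & $32$\\
$11$ & (ii), (v) & $11$ & $23$ & $24$ & $2$ & $6$\\
$11$ & (iii) & $7$ & $23$ & $24$ & $2$ & $3$\\
$13$ & (iii) & $7$ & $79$ & $80$ & $4$ & $18$\\
$13$ & (v) & $11$ & $79$ & $80$ & $4$ & $65$\\
$17$ & (iii) & $7$ & $103$ & $104$ & $12$ & $23$\\
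$17$ & (v) & $11$ & $103$ & $104$ & $12$ & $64$\\
$79$ & (viii) & $17$ & $317$ & $290$ & $4$ & $150$
\end{tabular}
\medskip
\caption{Auxiliary primes for Proposition~\ref{prop:aux}.}
\label{tab:odd}
\end{table}

Only condition (1) needs comment. In every row $\pi\nmid DB_1$. We have $\#E_D(\F_\pi)=\pi+1$ for $\pi\equiv3\pmod4$, and $\#E_{-2}(\F_{317})=290$.

Consider first the rows with $M=\#E_D(\F_\pi)$. The order of $P$ is even if $M$ is a power of $2$, and also if $x(P)$ is a non-residue modulo $\pi$. This covers all these rows except (iii) and (v) with $\pi=23$, and (iii) with $\pi=79$. In those three, $t(P)\equiv8,1,4$ respectively. These values are not roots of $\Psi_3,\Psi_3,\Psi_5$ respectively, so the order is again even.

In the other rows we compute $t(P),t(2P),t(4P),\dots$ modulo $\pi$ from \eqref{eqn:double}:
\[
\begin{array}{lll}
\text{(ix)}, & \pi=7: & -1;\\
\text{(ii), (iii)}, & \pi=31: & 19,\ 4,\ 1,\ 0;\\
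\text{(v)}, & \pi=31: & 27,\ -2,\ 12,\ -1;\\
\text{(iii)}, & \pi=127: & -5/3,\ -64/15,\ -5/6,\ 9/7,\ -1;\\
\text{(v)}, & \pi=71: & 2,\ 1/4,\ 4.
\end{array}
\]
The values $0$ and $-1$ belong to points of order $2$, so the first four lines give the orders $2,16,16,32$. In the last line $\Psi_3(4)\equiv0$ and $\Psi_3(2)\not\equiv0$, so the order is even and divides $12$.

All exponents in Table~\ref{tab:nine} are now excluded, which proves the following.

\begin{theorem}\label{thm:nine}
For each of the nine pairs $(D,P)$ in Table~\ref{tab:nine}, the equation $B_n=y^l$ has no solution in integers $n,y\ge1$ and $l\ge2$.
\end{theorem}

\subsection{Comparison with the $abc$ conjecture}\label{sec:abc}

The $abc$ conjecture gives finiteness over all $D$ and $P$, including the cases that our method leaves open. The argument follows Silverman's use of the conjecture for curves with $j$-invariant $1728$ in~\cite{Silverman88}.

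\begin{proposition}
Assume the $abc$ conjecture over $\Q$. Then there are only finitely many triples $(D,P,n)$ with $n\ge5$ for which $B_n$ is a perfect power.
\end{proposition}

\begin{proof}
Write $t(nP)=U/V$ in lowest terms. By Proposition~\ref{prop:basic}, a prime $q\nmid D$ that divides $U$, $U+V$ or $V$ does so to a power at least $4$, $2$ or $8$ respectively. Applied to $P$, the same proposition gives $\log\Rad D\le3\hh(P)+O(1)$. Hence
\[
\log\Rad\big(UV(U+V)\big)\le\big(\tfrac78n^2+3\big)\hh(P)+O(1).
\]
For $n\ge5$ we have $\frac78n^2+3\le0.995\,n^2$. So the conjecture bounds $n^2\hh(P)$. This bounds $n$ and $h(t(P))$, and Proposition~\ref{prop:basic}(a) finishes the proof.
\end{proof}

\end{document}
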